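# The exact phase diagram of the two-matrix model with $ABAB$ and $ABBA$ interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The continuum limits of a matrix model lie on its critical surface. For the $ABAB$ model, which is related to three-dimensional Lorentzian gravity, this surface has been approximated with the functional renormalization group. The flow also generates an $ABBA$ interaction. The model with both interactions contains the eight-vertex model on random lattices, and it has so far been treated only numerically or on special slices. We solve it in the planar limit for all values of its four quartic couplings. The free energy is parametrized by genus-two theta series whose coefficients obey a Somos-4 recurrence. From it we derive the critical surface and the string susceptibility.

## 1 Introduction

Whether a sum over discrete geometries has a continuum limit is decided by its critical behavior. Matrix models are among the few settings in which this behavior can be studied analytically [1]. One matrix suffices for two-dimensional Euclidean gravity, and a second can carry matter or causal structure. In particular, the model with interaction $\mathrm{Tr}\,ABAB$ describes one time step of a generalized causal triangulation in $2+1$ dimensions [2].

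Since exact solutions are rare, much effort has gone into renormalization in the matrix size [3] and its functional version, the FRG [4]. Eichhorn, Pereira and Pithis [5] applied the FRG to the $ABAB$ model. With three quartic couplings, they found a phase diagram resembling the exact one [6, 7], with quoted errors of 7% to 34% in the leading exponent. Pérez-Sánchez [8] then showed that two $ABAB$ vertices generate the omitted operator $\mathrm{Tr}\,ABBA=\mathrm{Tr}\,A^2B^2$. The quartic theory space therefore has four couplings.

Much less is known about this larger space. Kazakov and Zinn-Justin identified its $A\leftrightarrow B$ symmetric part with the eight-vertex model coupled to gravity, and left its solution as an open problem [6]. The six-vertex slice was solved in [9, 10, 11], and four special rays were recently treated by loop equations [12]. Away from such loci, the model is a standard example of an "unsolvable" matrix integral [13]. Its critical curves have been estimated by the bootstrap [13, 14] and by Monte Carlo simulation [15].

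In this article we solve the general model in the planar limit. The main new step is a change of variables that reduces it to an eigenvalue integral with an elliptic kernel. We then use the gluing method of [10, 16], which is known to give a genus-two curve for elliptic kernels [17]. The final formula extends the six-vertex formula of Elvey Price and Zinn-Justin [11].

Sec. 2 defines the model. In Sec. 3 we derive the solution, Eqs. (3.14)–(3.16), and the phase structure. Sec. 4 compares them with earlier results, and Sec. 5 discusses their scope.

## 2 Quartic two-matrix models and their diagrams

We consider Hermitian $N\times N$ matrices with partition function

$$
Z=\int dA\,dB\,\exp\Big(-N\,\mathrm{Tr}\Big[\frac{A^2+B^2}{2}-g\Big(\frac{\alpha_1}{4}A^4+\frac{\alpha_2}{4}B^4+\frac\beta2ABAB+\gamma A^2B^2\Big)\Big]\Big). \tag{2.1}
$$

All partition functions are power series in $g$, normalized to one at $g=0$. The parameter $g$ counts vertices and moves along a ray in coupling space. The model of [5] is the slice $\gamma=0$.

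We study $F(g)=\lim N^{-2}\ln Z$ and its analytic continuation to $g>0$. At the first singularity, $F_{\rm sing}\propto(g_c-g)^{2-\gamma_{\rm str}}$ defines the string susceptibility. For non-negative couplings, $g_c$ is the radius of convergence.

Let $\alpha^2=\alpha_1\alpha_2$, with $\alpha=\alpha_1$ if $\alpha_1=\alpha_2$. The natural parameters are

$$
\mu_{0,1}=\gamma\pm\alpha,\qquad \mu_{2,3}=-\gamma\mp\beta,\qquad m_{0,1}=\frac12\pm\frac{\alpha_1+\alpha_2}{4\alpha}. \tag{2.2}
$$

The elementary symmetric functions of the $\mu_k$ are $e_1=0$ and

$$
e_2=-(\alpha^2+\beta^2+2\gamma^2),\qquad e_3=2\gamma(\alpha^2-\beta^2),\qquad e_4=(\alpha^2-\gamma^2)(\beta^2-\gamma^2). \tag{2.3}
$$

We call the couplings *generic* if the $\mu_k$ are real and distinct and $e_3\neq0$. None of the solved cases cited above is generic. We derive $F$ for generic couplings. Since its Taylor coefficients are polynomials in the couplings, the formula extends to all others, if necessary as a limit.

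Write the interaction as $\frac14\sum W_{ijkl}\mathrm{Tr}A_iA_jA_kA_l$, with $(A_1,A_2)=(A,B)$ and $W$ cyclically symmetric. For complex matrices $C_1,C_2$, define

$$
\tilde Z=\int dC\,\exp\Big(-N\,\mathrm{Tr}\Big[\sum_iC_i^\dagger C_i-\frac g2\sum W_{ijkl}\,C_i^\dagger C_jC_k^\dagger C_l\Big]\Big). \tag{2.4}
$$

Its diagrams are those of (2.1), with the same weights, together with a checkerboard coloring of the faces. A connected planar four-valent diagram has exactly two such colorings. Hence $\lim N^{-2}\ln\tilde Z=2F$.

Finally, let $(\tau_0,\dots,\tau_3)=(1,i\sigma_z,i\sigma_x,i\sigma_y)$ and $K_\kappa=\sum_{ij}(\tau_\kappa)_{ji}C_i^\dagger C_j$. Under the trace, the sum over $W$ in (2.4) equals $\frac12\sum L_{\kappa\lambda}K_\kappa K_\lambda$, where

$$
L=\begin{pmatrix}\gamma+\alpha_+&-i\alpha_-\\-i\alpha_-&\gamma-\alpha_+\end{pmatrix}\oplus\mathrm{diag}(\mu_2,\mu_3),\qquad \alpha_\pm=\frac{\alpha_1\pm\alpha_2}{2}. \tag{2.5}
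$$

The eigenvalues of $L$ are the $\mu_k$.

## 3 Exact analysis of the model with $ABAB$ and $ABBA$ interactions

### 3.1 Reduction to eigenvalues

Introduce four Gaussian matrices $M_\kappa$ with means $w_\kappa\mathbb 1$, where $w=(1,0,0,0)$, and action

$$
S_G=\frac Ng\sum_{\kappa,\lambda}(L^{-1})_{\kappa\lambda}\,\mathrm{Tr}\,(M_\kappa-w_\kappa)(M_\lambda-w_\lambda).
$$

Averages are defined by Wick's rule. The average of $\exp(-N\sum\mathrm{Tr}M_\kappa K_\kappa)$ is the integrand of (2.4). Integrating over $C$ therefore gives

$$
\tilde Z=\big\langle(\det\mathcal M)^{-N}\big\rangle,\qquad \mathcal M=\sum_\kappa\tau_\kappa\otimes M_\kappa=\begin{pmatrix}a&b\\c&d\end{pmatrix}. \tag{3.1}
$$

We evaluate (3.1) for any complex symmetric $L$ and any $w$ with $w^Tw=1$. Each order in $g$ is polynomial in $L$ and $w$, so we may take them in general position. The obstacle is that the four blocks do not commute. We remove it in two steps.

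First, multiply $\mathcal M$ on the left and on the right by matrices in $SL(2,\mathbb C)$. This preserves $\det\mathcal M$ and acts on $(L,w)$ by a complex rotation. The terms of $S_G$ that couple the row $(a,b)$ to the row $(c,d)$ form a $2\times2$ coefficient matrix $\Gamma$.

Under left multiplication, $\det\Gamma$ is a form of bidegree $(2,2)$ in the two new basis vectors of $\mathbb C^2$. For $L$ in general position it does not vanish identically on equal vectors, so it is not a multiple of their squared determinant. It therefore vanishes on some basis, and we arrange that

$$
\det\Gamma=0. \tag{3.2}
$$

Right multiplication then aligns the null vector of $\Gamma$ with $d$. Now $d$ enters $S_G$ only through $\mathrm{Tr}\,d$, $\mathrm{Tr}\,d^2$ and $\mathrm{Tr}\,cd$.

Second, substitute $d\to cdc^{-1}$ at fixed $a,b,c$. For $w$ in general position, $c$ has nonzero mean and is invertible as a power series. The substitution has unit Jacobian, fixes the expansion point, and preserves those three traces. Since $\det\mathcal M=\det(ac^{-1}dc-bc)$, we obtain

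$$
\tilde Z=\big\langle\det(ad-bc)^{-N}\big\rangle\propto\int_{S>0}dS\,\Big\langle e^{-\frac Ng\mathrm{Tr}\,S(ad-bc)}\Big\rangle. \tag{3.3}
$$

The last step is the Wishart integral over positive Hermitian matrices. The remaining average is Gaussian.

To compute it, write $ad-bc=2\sum P_{\kappa\lambda}M_\kappa M_\lambda$. For commuting entries $ad-bc=\sum M_\kappa^2$, so $P+P^T=1$. The kernels of $P$ and $P^T$ are the two rows of $\mathcal M$. Thus $P$ and $P^T$ are complementary projectors of rank two.

Take $S=\mathrm{diag}(s_i)$. Each ordered index pair $(i,j)$ contributes $\Phi(s_i,s_j)^{-1/2}$, and the mean of each diagonal entry contributes $e^{-NV(s_i)/g}$, where

$$
\Phi(s,t)=\det\big[1+L(sP+tP^T)\big],\qquad V(s)=s\,w^T(1+sL)^{-1}w.
$$

The polynomial $\Phi$ is symmetric, has degree at most two in each variable, and equals $\det(1+sL)$ at $s=t$. This fixes it up to a multiple of $(s-t)^2$. Its coefficient of $s^2t^0$ is a $2\times2$ minor of $L$. By the identity for complementary minors, it is proportional to $\det L\,\det\Gamma$, which vanishes by (3.2). Hence

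$$
\Phi(s,t)=1+\frac{e_1}{2}(s+t)+e_2\,st+\frac{e_3}{2}\,st(s+t)+e_4\,s^2t^2. \tag{3.4}
$$

Both (3.4) and $V$ are invariant under the rotation made above. We have therefore shown that, for every $N$ and to all orders in $g$,

$$
\tilde Z\propto\int_0^\infty\prod_{i=1}^Nds_i\,e^{-\frac NgV(s_i)}\,\frac{\prod_{i<j}(s_i-s_j)^2}{\prod_{i,j}\Phi(s_i,s_j)^{1/2}}. \tag{3.5}
$$

The normalization is the same integral at $L=0$. For the matrix (2.5) we have $e_1=0$ and $V(s)=\sum_{k=0,1}m_k\,s/(1+\mu_ks)$.

### 3.2 General setup of the saddle-point equation

Set $(u_1,u_2,u_3)=(\gamma,\frac{\alpha-\beta}2,\frac{\alpha+\beta}2)$, so that $e_3=8u_1u_2u_3$. Define a Weierstrass function $\wp$ and a point $\eta$ by

$$
\xi(z)=\wp(z)-\wp(\eta),\qquad \xi'^{\,2}=4\prod_{i=1}^3\Big(\xi-\frac{u_1u_2u_3}{u_i^2}\Big). \tag{3.6}
$$

For generic couplings the three roots are real and distinct. The period lattice is then rectangular, with real period $2\omega$. Let $\vartheta(z)\propto\theta_1(\pi z/2\omega)$ with $\vartheta'(0)=1$. Then

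$$
\xi(z)=-\frac{\vartheta(z+\eta)\,\vartheta(z-\eta)}{\vartheta(z)^2\,\vartheta(\eta)^2}. \tag{3.7}
$$

The halving formula reads $\xi(\eta/2)=\sum_{i<j}b_ib_j$, where $b_i^2=-u_1u_2u_3/u_i^2$ and the sign choices give the four halves of $\eta$. These four values are the $-\mu_k$. We can thus label the halves so that

$$
\xi(\epsilon_k)=-\mu_k,\qquad \epsilon_k=\epsilon+\omega_k,\qquad \eta=2\epsilon, \tag{3.8}
$$

where $\omega_0=0$ and $\omega_{1,2,3}$ are the half-periods.

Now put $s=1/\xi(z)$ and $t=1/\xi(z')$. The kernel factorizes:

$$
\Phi(s,t)=(s-t)^2\,\xi(z-z')\,\xi(z+z'). \tag{3.9}
$$

Indeed, the right side is even and elliptic in $z$, with only double poles at $\pm\eta$. It is therefore a symmetric biquadratic in $s,t$. On the diagonal it is $(ds/dz)^2\xi(2z)$, which equals one at $z=0$ and vanishes at the $\epsilon_k$, so it equals $\prod(1+\mu_ks)$. Both sides of (3.9) equal one at $t=0$, which fixes the remaining multiple of $(s-t)^2$.

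For small $g$, (3.5) is an analytic perturbation of the Wishart ensemble, and its planar limit is given by the one-cut saddle point [18]. As $s\simeq z^2$, we use an even density $\rho(z)$ on $[-r,r]$, of total mass $g$. Then $2g^2F=\mathcal E_0-\mathcal E$, where

$$
\mathcal E=\int V\rho+\iint\rho(z)\rho(z')\ln\xi(z-z')
$$

and $\mathcal E_0=g^2(\frac32-\ln g)$ is the Wishart value. On the support,

$$
\sum_{k=0,1}\frac{m_k}{\wp(z)-\wp(\epsilon_k)}+2\int\rho(z')\ln\xi(z-z')\,dz'=\partial_g\mathcal E. \tag{3.10}
$$

With the Weierstrass function $\zeta$, define the even, doubly periodic function

$$
T(z)=\sum_{k=0,1}\frac{m_k\,\wp(z+\omega_k)}{2\wp'(\epsilon_k)}+\int\rho(z')\big[\zeta(z+\epsilon-z')-\zeta(z-\epsilon-z')\big]dz'.
$$

We use the identity $\wp'(\epsilon)/(\wp(z)-\wp(\epsilon))=\zeta(z-\epsilon)-\zeta(z+\epsilon)+2\zeta(\epsilon)$. The $z$-derivative of (3.10) then becomes

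$$
T(z+\epsilon\pm i0)=T(z-\epsilon\mp i0),\qquad z\in[-r,r]. \tag{3.11}
$$

Cut the torus along the two slits $\pm\epsilon+[-r,r]$, and glue the upper side of each to the lower side of the other. This gives a surface $\Sigma$ of genus two, on which $T$ is meromorphic by (3.11). The differential $dz$ is holomorphic, with two simple zeros at the slit ends. The hyperelliptic involution is $z\to-z$, and the $\omega_k$ are four of the six Weierstrass points.

### 3.3 Free energy and critical points

Let the cycle $\mathcal A_1$ encircle the slit at $-\epsilon$, let $\mathcal A_2$ be the real period, and let $\mathcal B_1$ run from $\epsilon$ to $-\epsilon$. Let $dv$ be the holomorphic differential with $\mathcal A$-periods $(2\pi i,0)$, and set $\ln q=\oint_{\mathcal B_1}dv$.

Consider $\partial_gT\,dz$, with the derivative taken at fixed $z$. It has no poles at the $\omega_k$, and the zeros of $dz$ cancel its singularities at the slit ends. It is thus holomorphic. Its $\mathcal A_1$-period is $2\pi i$, so it equals $dv$ plus a multiple of $dz$. Since $\zeta-\vartheta'/\vartheta$ is linear, it follows that

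$$
v(z)=\int\partial_g\rho(z')\,\ln\frac{\vartheta(z+\epsilon-z')}{\vartheta(z-\epsilon-z')}\,dz'+\text{const}.
$$

Take the increment of $v$ along $\mathcal B_1$ and use (3.7). Comparison with the $g$-derivative of (3.10) gives

$$
\partial_g^2\mathcal E=-2\ln R,\qquad R=-\vartheta(\eta)^2q. \tag{3.12}
$$

To relate $g$ to $q$, decompose $T\,dz$ into normalized differentials of the second kind plus $g\,dv+c(g)\,dz$. The Riemann bilinear relations give

$$
\oint_{\mathcal B_1}T\,dz=\sum_k\frac{m_k\,v'(\omega_k)}{2\wp'(\epsilon_k)}+g\ln q-c\,\eta.
$$

Because $\partial_gT\,dz=dv+\partial_gc\,dz$, the $g$-derivative of the left side is $\ln q-\eta\,\partial_gc$. Therefore

$$
g=-q\,\partial_q\sum_k\frac{m_k\,v'(\omega_k)}{2\wp'(\epsilon_k)}. \tag{3.13}
$$

By Riemann's theorem [19], the Abel map based at the Weierstrass point $z=0$ identifies $\Sigma$ with the zero set of an odd theta function. As $q\to0$, this set must become $e^v=\vartheta(\epsilon+z)/\vartheta(\epsilon-z)$. This selects

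$$
\Theta_0(v,z)=\sum_{n\in\mathbb Z+1/2}q^{n^2/2}\,e^{nv}\,\vartheta(z-n\eta),
$$

and $v'(0)=-\partial_z\Theta_0/\partial_v\Theta_0$ at the origin. A translation by $\omega_k$ replaces $\epsilon$ by $\epsilon_k$. It leaves $R$ unchanged and shifts $v'$ at most by a constant, so it supplies the other term of (3.13). We arrive at the solution

$$
\boxed{\;\partial_g^2\big(g^2F\big)=\ln\frac Rg,\qquad g=R\,\partial_R\big(m_0h_0+m_1h_1\big),\;} \tag{3.14}
$$

$$
h_k=\frac1{D_k}\sum_{j\ge1}n_j\,R^{j(j+1)/2},\qquad D_k=\sum_{j\ge0}(2j+1)\,p_j\,R^{j(j+1)/2}. \tag{3.15}
$$

An additive constant in $h_k$ has been dropped. With $\epsilon$ standing for $\epsilon_k$, the coefficients are

$$
p_j=\frac{\vartheta((2j+1)\epsilon)}{\vartheta(\epsilon)\,[-\vartheta(2\epsilon)^2]^{j(j+1)/2}},\qquad n_j=p_j\,\frac{(2j+1)\zeta(\epsilon)-\zeta((2j+1)\epsilon)}{\wp'(\epsilon)}.
$$

They can be computed without elliptic functions, through the known link to Somos sequences [20]. For any $z$, put $y_j=\vartheta(z+j\eta)/[-\vartheta(\eta)^2]^{j(j+1)/2}$ and $\xi_j=\xi(z+j\eta)$. Eq. (3.7) gives $\xi_j=y_{j+1}y_{j-1}/y_j^2$. By (3.9), the two roots of $\Phi(1/\xi_j,\cdot)$ are $1/\xi_{j\pm1}$. Their product yields

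$$
y_{j+2}\,y_{j-2}=\tfrac12e_3\,y_{j+1}\,y_{j-1}+e_4\,y_j^2. \tag{3.16}
$$

This recurrence is invariant under $y_j\to e^{c_0+c_1j}y_j$. Expanding around $z=\epsilon_k$ and using this freedom shows that $y_j=p_j+\delta\,n_j+O(\delta^2)$ is the solution with

$$
(y_{-2},y_{-1},y_0,y_1)=(\delta-\mu_k,\,-1,\,1,\,\delta+\mu_k).
$$

For instance,

$$
h_k=\frac{R+(\mu_k^2+e_2)R^3+O(R^6)}{1+3\mu_kR+5(\mu_k^3+e_2\mu_k-\frac12e_3)R^3+O(R^6)}. \tag{3.17}
$$

**Factorization of $dg/dR$.** By (3.14), a zero of $dg/dR$ of order $n$ is a critical point with $\gamma_{\rm str}=-1/(n+1)$. To find these zeros, use $v$ as a local coordinate at the zero of $dz$ at $z=\epsilon+r$. This is allowed because $dv$ and $dz$ have no common zero. At that point,

$$
\partial_rg=-\frac{dT}{dv},\qquad \partial_r\ln q=2\Big(\frac{d^2z}{dv^2}\Big)^{-1}. \tag{3.18}
$$

The first relation comes from evaluating $\partial_rT\,dz$ at the moving branch point. The second is Rauch's variational formula [21], to which both zeros contribute equally.

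By linearity, it suffices to treat one term $g_k=R\,\partial_Rh_k$. Write $\Sigma$ as $Y^2=\prod_{i=1}^5(x-x_i)$, with $\omega_k$ at $x=\infty$ and $dz=x\,dx/2Y$. The corresponding $T$ is $x/2\wp'(\epsilon_k)$ plus a constant. Let $\Pi=\oint_{\mathcal A_1}dx/Y$. At $x=0$ we have $dx/dv=\Pi Y/2\pi i$, so (3.18) gives

$$
R\,\partial_Rg_k\propto\Pi^3\,x_1x_2x_3x_4x_5.
$$

Here and below, the omitted factors are independent of $R$.

Thomae's derivative formula [22] evaluates the differential $\partial_v\Theta(0)\,dv+\partial_z\Theta(0)\,dz$ for each of the six odd theta functions. Up to constants, it equals

$$
\sqrt{\det\mathcal A}\;\Delta^{1/4}\,\frac{dx}{Y}\qquad\text{or}\qquad\sqrt{\det\mathcal A}\;\Delta_i^{1/4}\,\frac{(x-x_i)\,dx}{Y}
$$

for the branch points $\infty$ and $x_i$, respectively. Here $\Delta$ is the Vandermonde product of the five roots, $\Delta_i$ omits $x_i$, and $\mathcal A$ is the matrix of $\mathcal A$-periods of $dx/Y$ and $x\,dx/Y$.

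Since $\oint_{\mathcal A_1}dz=0$, we have $\det\mathcal A\propto\Pi$. Integrating over $\mathcal A_1$ shows that the six values $\partial_v\Theta(0)$ are proportional to $\Pi^{3/2}\Delta^{1/4}$ and $\Pi^{3/2}\Delta_i^{1/4}x_i$. As $\prod\Delta_i=\Delta^3$, the product of the last five divided by the cube of the first is $\Pi^3\prod x_i$.

The four values attached to the $\omega_k$ are proportional to $q^{1/8}D_k$. Write the product of the other two as a multiple of $R\,J(R)$, with $J(0)=1$. Fixing the constant by $g_k=R+O(R^2)$ gives

$$
\frac{dg}{dR}=J\,D_0D_1D_2D_3\Big(\frac{m_0}{D_0^4}+\frac{m_1}{D_1^4}\Big). \tag{3.19}
$$

Thomae's formula also shows that one of the six values vanishes exactly when $dz$ has a double zero at the corresponding Weierstrass point.

**Continuation in $R$.** Let $\xi(r)$ decrease from $+\infty$. Then $r$ runs from $0$ to $\omega$ and continues vertically. By (3.6) there are two cases.

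- If $e_3<0$, then $\eta$ is real. The slits lie on one horizontal circle and grow toward each other.
- If $e_3>0$, then $\eta$ is imaginary. The circles through the slits cut the torus into two cylinders. The gluing turns these into two tori, joined crosswise along a slit with ends $\pm(\omega-r)$. At $r=\omega$ this slit shrinks to a point, and afterwards it grows vertically. The period matrix is holomorphic in $(\omega-r)^2$ through this pinching [19].

In both cases, apart from the pinching, the zeros of $dz$ stay distinct until a slit end reaches some $\omega_k$, that is, until $r\equiv\pm\epsilon_k$. By (3.8), this happens first for the smallest $\mu_k$. Only one gap closes, because the $\mu_k$ are distinct. The surface is then still smooth, and $dz$ has a double zero at $\omega_k$.

The parameter $R$ is real for small $r$ and analytic in $\xi(r)$, so it stays real. By (3.18) it increases strictly to a finite value $R_*$. This includes the pinching. There, (3.18) makes $d\ln q/d(\omega-r)^2$ proportional to the squared difference of $dv/dz$ on the two tori, which is nonzero because $dv$ and $dz$ are independent.

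No $\partial_v\Theta(0)$ vanishes at the pinching either. Each of the six differentials above is then supported on one torus, so none is a multiple of $dz$.

Thus $J$ and all $D_k$ are positive on $[0,R_*)$, and only the $D_k$ with the smallest $\mu_k$ vanishes at $R_*$. This zero is simple. To see this, measure $v$ from $\omega_k$, so that $dz/dv=c_1D_k+c_2v^2+\dots$ with $c_1c_2\neq0$. The closing gap has length of order $D_k^{3/2}$, while $\partial_r\ln q$ is of order $D_k^{-1/2}$. Hence $R_*-R$ is of order $D_k$.

#### 3.3.1 Phase structure in the symmetric limit

For $\alpha_1=\alpha_2$ we have $m_0=1$ and $m_1=0$, so

$$
\frac{dg}{dR}=\frac{J\,D_1D_2D_3}{D_0^3}.
$$

If $\mu_0$ is the smallest eigenvalue, then $g\to\infty$ as $R\to R_*$, and $F$ is analytic on the whole ray. Otherwise $dg/dR$ has its first zero at $R_*$, and this zero is simple. The critical surface is therefore

$$
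\boxed{\;g_c=R_*\,h_0'(R_*),\qquad R_*=\text{first positive zero of }D_k\text{ for the smallest }\mu_k.\;} \tag{3.20}
$$

| Smallest eigenvalue | Region | Behavior on the ray |
|---|---|---|
| $\mu_0$ | $\alpha<0,\ \ \alpha+2\gamma+\lvert\beta\rvert<0$ | no singularity |
| $\mu_1$ | $\alpha>0,\ \ \alpha>2\gamma+\lvert\beta\rvert$ | $\gamma_{\rm str}=-1/2$ |
| $\mu_2$ | $\beta>0,\ \ 2\gamma+\beta>\lvert\alpha\rvert$ | $\gamma_{\rm str}=-1/2$ |
| $\mu_3$ | $\beta<0,\ \ 2\gamma-\beta>\lvert\alpha\rvert$ | $\gamma_{\rm str}=-1/2$ |

*Table 1. Phases of the symmetric model for generic couplings.*

The free energy depends only on $\mu_0$ and the $e_j$. It is thus invariant under permutations of $\mu_1,\mu_2,\mu_3$, a random-lattice form of the eight-vertex symmetries [23]. These permute the three critical phases.

Each boundary between two critical phases is therefore equivalent to $\beta=0$, $\alpha=2\gamma\cos\phi$, with $\gamma>0$ and $0<\phi<\pi$. There $\vartheta\propto\sinh kz$, with $k^2=\gamma\sin^2\phi$ and $k\eta=i\phi$. Eq. (3.14) becomes

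$$
\gamma g=\frac{\sin(\phi/2)}{16\cos^3(\phi/2)}\;q\,\partial_q\frac{f}{\partial_\phi f},\qquad f=\sum_{n\in\mathbb Z+1/2}q^{n^2/2}e^{in\phi},\qquad q=\gamma R.
$$

This is the six-vertex solution, which is critical at $q\to1$ [9, 10, 11]. With $q=e^{-\ell}$, Poisson summation gives

$$
\gamma g_c=\frac{\sin(\phi/2)}{16\,\phi\,\cos^3(\phi/2)},\qquad g_c-g\propto\ell^{-1}e^{-2\pi(\pi-\phi)/\ell}. \tag{3.21}
$$

Hence $F''_{\rm sing}\propto1/\ln(g_c-g)$, as for central charge one. The critical surface consists of three sheets with the exponent of pure gravity, separated by three such lines. The lines meet at $g(\alpha,\beta,\gamma)=(\frac1{16},0,\frac1{32})$.

#### 3.3.2 Phase structure in the asymmetric case

Let $\alpha_1,\alpha_2>0$ be unequal. Then $\mu_0>\mu_1$, so $D_0>0$ on $[0,R_*]$. By (3.19), the critical coupling is $g(R_c)$, where $R_c$ is the first solution in $(0,R_*]$ of

$$
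\Big(\frac{D_1}{D_0}\Big)^2=\chi\equiv\frac{|\sqrt{\alpha_1}-\sqrt{\alpha_2}|}{\sqrt{\alpha_1}+\sqrt{\alpha_2}}\qquad\text{or}\qquad D_2D_3=0. \tag{3.22}
$$

Such a solution exists. If $\mu_1$ is the smallest eigenvalue, $D_1/D_0$ runs from one to zero, and otherwise $D_2D_3$ vanishes at $R_*$.

At fixed $\mu_k$, the ratio $D_1/D_0$ is analytic and non-constant on $[0,R_*]$. For all but finitely many $\chi$, the zero of $dg/dR$ is therefore simple and $\gamma_{\rm str}=-1/2$. If both conditions hold at $R_c$ and $(D_1/D_0)'\neq0$ there, the zero is double. This gives the Ising value $\gamma_{\rm str}=-1/3$. We have not excluded further multicritical points at stationary points of $D_1/D_0$.

## 4 Comparison with known results

**Perturbation theory.** In the symmetric model, (3.14) and (3.17) give

$$
F=\mu_0\,g+\big(2\mu_0^2-\tfrac14e_2\big)g^2+\big(7\mu_0^3-2e_2\mu_0-\tfrac12e_3\big)g^3+\dots
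$$

Independently, the planar skeleton expansion of $G=\langle N^{-1}\mathrm{Tr}A^2\rangle=1+2gF'$ is

$$
G=1+2(\alpha+\gamma)\,gG^2+(\alpha^2+\beta^2+2\gamma^2)\,g^2G^4+2(\alpha^3+3\alpha\gamma^2+3\beta^2\gamma+\gamma^3)\,g^3G^6+\dots
$$

The two expansions agree.

**The $ABAB$ slice.** For $\beta=\gamma=0$ in the symmetric model, the series terminate and $g=R/(1+3\alpha R)^2$. This gives $g_c\alpha=1/12$ [18]. The ray $\alpha=\beta$, $\gamma=0$ is equivalent to $\phi=\pi/2$, and (3.21) gives $g_c\alpha=1/4\pi$ [6].

In the limit $\gamma=0$, $\alpha_2\to0$, we find

$$
g=R-3\beta^2R^3-\alpha_1\big(3R^2-16\beta^2R^4+15\beta^4R^6\big),
$$

$$
\frac{dg}{dR}=(1-9\beta^2R^2)(1-6\alpha_1R+10\alpha_1\beta^2R^3).
$$

At $\alpha_1=0$ this gives $g_c\beta=2/9$ and $\gamma_{\rm str}=-1/2$, as in [6]. The two factors vanish together at $g(\alpha_1,\beta)=(\frac{75}{968},\frac{25}{198})$, the endpoint of the Ising line of [7].

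**A generic ray.** The family simulated in [15] lies in the symmetric model, so (3.20) determines its planar critical curves. As an example, take $(\alpha,\beta,\gamma)=(1,2,1)$, which belongs to the $A\{B,A\}B$ model of that paper. Then $\mu=(2,0,-3,1)$, and (3.16) gives

$$
h_0=\frac{R-3R^3-9R^6+\dots}{1+6R-15R^3-63R^6+\dots},\qquad D_2=1-9R-15R^3-63R^6-\dots
$$

The omitted terms start at $R^{10}$. The displayed ones give $R_*\approx0.1089$ and $g_c\approx0.0361$.

At $g=-1$, the same series describes, after $\beta\to-\beta$, the Kazakov–Zheng model with both couplings equal to one. Eq. (3.14) implies $\partial_g(g^2G)=2h_0$. Integrating the displayed terms by hand down to $R\approx-0.117$ gives $G\approx0.4218$, in agreement with the bootstrap value $0.42178$ [13].

**The FRG phase diagram.** The leading RG exponent is $\theta=2/(2-\gamma_{\rm str})$. The value $4/5$, previously known at $\gamma=0$, thus holds at every generic critical point of the symmetric model. The truncation of [5] gives $1$ or $1.07$.

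The transition found there at $\alpha=\beta$ is one point of the line with $\alpha=\beta+2\gamma$, whose central charge is one throughout. One therefore expects a marginal direction in a flow that retains $\gamma$. The permutation symmetry of Sec. 3.3.1 provides a further test of truncations. It includes $\beta\to-\beta$, which the flow of [5] violates, as noted in [15].

## 5 Discussion and outlook

We have obtained the planar free energy of (2.1) for all four couplings. This includes the eight-vertex model on random lattices left open in [6]. In the symmetric model, the phase is determined by which of four linear combinations of the couplings is smallest. The critical coupling then follows from the first zero of one theta series.

Our statements concern the planar series and its continuation along rays. We have not studied other large-$N$ saddles, such as the symmetry-breaking ones of [13], and we have not constructed beta functions. The finite-$N$ identity (3.5) holds for the complex model, which differs from the Hermitian one beyond the sphere.

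The reduction of Sec. 3.1 holds for arbitrary $L$ and $w$. It therefore also covers vertex weights that distinguish black from white faces, as in the Ashkin–Teller model on random planar maps. Solving (3.5) for $e_1\neq0$, and taking its double-scaling limit, are natural next steps.
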